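\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Av}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\ef}{\hfill$\blacksquare$\medskip}

\begin{document}
\title[Optimal smoothing for soft potentials]{Optimal Gevrey and Sobolev smoothing for the homogeneous Boltzmann equation with soft potentials and finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
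We study the homogeneous Boltzmann equation with kinetic factor $|v-v_*|^\gamma$, $\gamma\le0$, and an angular singularity of order $2s$. Chen and He proved $C^\infty$ smoothing for solutions with moments of all orders. We prove that if $\gamma+s\ge0$, finite energy alone puts every measure solution other than a Dirac mass in the Gevrey class of order $\max\{1,1/(\gamma+2s)\}$. No order below $1/(\gamma+2s)$ is possible, even for Schwartz data. If $-2s<\gamma<-s$, we show that $l$ moments give exactly $sl/|\gamma+s|$ derivatives in $L^1$. If $\gamma\le-2s$, the exact number is $2sl/|\gamma|$, under an integrability assumption. Solutions are analytic in time whenever $\gamma+2s>0$.
\end{abstract}
\maketitle
\tableofcontents

\noindent{\sl Keywords:} homogeneous Boltzmann equation, soft potentials, Gevrey regularity, measure solutions, anisotropic dyadic decomposition.

\noindent{\sl AMS Subject Classification (2020):} 35Q20, 35B65, 76P05.

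\section{Introduction}
This paper is about the amount of regularity that grazing collisions create in a spatially homogeneous gas with soft interactions. The velocity distribution $f(t,v)$, $v\in\R^3$, solves
\begin{equation}\label{bol}
\pa_tf=Q(f,f)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)(f'_*f'-f_*f)\,d\sigma dv_*.
\end{equation}
Here $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
We write $u=v-v_*$ and call $\theta$ the angle between $u$ and $\sigma$. After the usual symmetrization, $0\le\theta\le\pi/2$. The following is assumed throughout.

\medskip
{\bf Assumption A}
\begin{itemize}
\item $B=|u|^\gamma b(\cos\theta)$ with $-3<\gamma\le0$.
\item The function $\beta(\theta)=2\pi\sin\theta\,b(\cos\theta)$ is measurable, and $\beta(\theta)\sim\theta^{-1-2s}$ on $(0,\pi/2]$ for some $0<s<1$.
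\end{itemize}
The potential $r^{-(p-1)}$ with $2<p\le5$ gives $\gamma=\frac{p-5}{p-1}$ and $s=\frac1{p-1}$.

To define solutions, write
\begin{equation}\label{jump}
v'=v+z,\qquad v'_*=v_*-z,\qquad z=-\sin^2\tfrac\theta2\,u+\tfrac12\sin\theta\,|u|e,
\end{equation}
where $e$ is a unit vector orthogonal to $u$. Let $\Av$ be the average over $e$, and set
\begin{gather*}
D_\theta\varphi=\Av\varphi(v')-\varphi(v),\qquad
\cA\varphi(v,v_*)=|u|^\gamma\int_0^{\pi/2}\beta(\theta)D_\theta\varphi\,d\theta,\\
\bar\cA\varphi=\tfrac12\big(\cA\varphi(v,v_*)+\cA\varphi(v_*,v)\big),\qquad
\lr{\bar Q(g,h),\varphi}=\iint\bar\cA\varphi\;g(dv_*)h(dv),
\end{gather*}
with $\cA\varphi=0$ when $u=0$. Taylor's formula gives $|\bar\cA\varphi|\ls|u|^{\gamma+2}\|\nabla^2\varphi\|_{L^\infty}$. A {\it weak solution} on $[0,T]$ is a narrowly continuous family of probability measures with bounded energy such that $|u|^{\gamma+2}ff_*$ is integrable in $(t,v,v_*)$ and $\pa_tf=\bar Q(f,f)$ in the sense of distributions. By approximation, every test function with bounded Hessian is allowed, so momentum and energy are conserved. No condition on the entropy is imposed. For existence when $\gamma\ge-2$ see \cite{Vi,MWY}.

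The smoothing theory of \eqref{bol} rests on the coercivity estimate of Alexandre, Desvillettes, Villani and Wennberg \cite{ADVW}. Desvillettes and Wennberg \cite{DW} treated regularized kinetic factors. For the true factor $|u|^\gamma$, Chen and He \cite[Theorem 1.1]{CH} proved that solutions enter the Schwartz class at once. They assumed that all $L^1$ moments are bounded if $\gamma+2s>0$, and that all $L^2$ moments are bounded if $-1<\gamma+2s\le0$. Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY} obtained smoothing for weak solutions, and Morimoto, Wang and Yang \cite{MWY} for solutions with measure data. For soft potentials both works keep the moments of all orders, and the conditional estimates of Imbert and Silvestre \cite{IS} likewise require rapid decay. For hard potentials the hypothesis is harmless, since moments are created. For $\gamma=0$ it is not needed \cite{MY}, and Barbaroux, Hundertmark, Ried and Vugalter \cite{BHRV} proved Gevrey smoothing. Outside that case, the Gevrey smoothing results known to us rely on exponential decay in $v$; see for instance \cite{MU}.

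The obstacle for $\gamma<0$ is that the standard dissipation $\lr v^\gamma(-\Delta)^s$ degenerates at infinity, so each derivative costs a weight of order $|\gamma|/2s$. Dong, Guo and Ji \cite{DGJ} proved estimates of this kind for very soft inverse power laws. He and Ji \cite{HJ} showed, for $\gamma+2s<0$, that data in $L^2_l$ may gain no more than $2sl/|\gamma+2s|$ derivatives.

Our starting point is that this model understates the dissipation. Let a particle of large speed $R$ be deflected by an angle $\theta$ by a slow particle. Its velocity moves sideways by $R\theta$, and its speed fluctuates by $\theta$. It also loses the speed $R\theta^2$ to the recoil of its partner. Deflections of size $\theta$ occur at the rate $R^\gamma\theta^{-2s}$. An oscillation of frequency $N$ should therefore be damped at least at the rate
\begin{equation}\label{rate}
\max\{R^\gamma N^{2s},\ R^{\gamma+s}N^s\}.
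\end{equation}
If $\gamma+s\ge0$, the minimum over $R$ is $N^{\gamma+2s}$, attained at $R=N$. We prove that \eqref{rate} governs the regularity of the nonlinear equation.

\begin{thm}\label{main1}
Let $\gamma+2s>0$ and $0<t_0<T$. Let $f$ be any weak solution on $[0,T]$ whose initial datum is not a Dirac mass. There is $C$ such that the following holds for $t\in[t_0,T]$.
\begin{enumerate}
\item If $\gamma+s\ge0$, then for every multi-index $\alpha$,
\[
\|\pa_v^\alpha f(t)\|_{L^1}\le C^{|\alpha|+1}(|\alpha|!)^{r},\qquad r=\max\Big\{1,\frac1{\gamma+2s}\Big\}.
\]
In particular $f(t)$ is real analytic when $\gamma+2s\ge1$.
\item Whatever the sign of $\gamma+s$, $\|\pa_t^kf(t)\|_{L^1}\le C^{k+1}k!$ for every $k\ge0$.
\end{enumerate}
\end{thm}

When $\gamma+s<0$, derivatives in $v$ do cost moments. The price of one derivative is
\[
\rho=\begin{cases}0&\text{if }-s\le\gamma\le0,\\ |\gamma+s|/s&\text{if }-2s\le\gamma\le-s,\\ |\gamma|/2s&\text{if }\gamma\le-2s.\end{cases}
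\]

\begin{thm}\label{main2}
Let $l\ge2$ and let $f$ be a weak solution on $[0,T]$. If $\gamma+2s>0$, assume that $f_0$ is not a Dirac mass and has a finite moment of order $l$. If $\gamma+2s\le0$, assume that
\begin{equation}\label{vs}
f\in L^\infty([0,T];L^1_l\cap L^1_{l_0}\cap L^q_{l_0})\quad\text{for some }l_0>|\gamma|,\ \ q>\frac3{3+\gamma+2s}.
\end{equation}
Then $f\in L^\infty([t_0,T];B^\lambda_{1,1})$ for every $t_0>0$ and every $\lambda>0$ with $\rho\lambda\le l$.
\end{thm}

Both exponents are sharp, for every kernel satisfying Assumption A.

\begin{thm}\label{main3}
\begin{enumerate}
\item Let $\gamma+s\ge0$. There is a probability density $f_0\in\mathcal S(\R^3)$ with the following property. For every weak solution issued from $f_0$, every $t>0$ and every $0<r<1/(\gamma+2s)$, there is no $C$ such that $\|\pa^\alpha_vf(t)\|_{L^\infty}\le C^{|\alpha|+1}(|\alpha|!)^r$ for all $\alpha$.
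\item Let $\gamma+s<0$, $l\ge2$ and $\rho\lambda>l$. There is a smooth probability density $f_0\in L^1_l\cap L^\infty_{l+3}$ such that every solution as in Theorem \ref{main2} issued from $f_0$ satisfies $f(t)\notin B^\lambda_{1,\infty}$ for all $t\in[0,T]$.
\end{enumerate}
\end{thm}

\begin{rmk}
For inverse power laws with $4\le p\le5$, the optimal Gevrey order is $\frac{p-1}{p-3}$. The optimal number of derivatives is $\frac l{4-p}$ if $3<p<4$, and, under \eqref{vs}, $\frac{2l}{5-p}$ if $2<p\le3$. Solutions satisfying \eqref{vs} are constructed in \cite{HST,ISV} for bounded data with enough polynomial decay.
\end{rmk}

\begin{rmk}
Suppose that the entropy is bounded on $[0,\infty)$ and, for Theorem \ref{main2}, that $\|f\|_{L^1_l}$ (or the norms in \eqref{vs}) is bounded there too. Then the proofs give constants independent of $T$. Letting $l\to\infty$ and interpolating, we recover the case $\gamma\le0$ of \cite[Theorem 1.1]{CH}.
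\end{rmk}

\begin{rmk}
If $\gamma+s\ge0$ and $\gamma+2s>1$, which no inverse power law satisfies, we do not decide whether the ultra-analytic orders in $[\frac1{\gamma+2s},1)$ are reached. We do not treat the inhomogeneous equation.
\end{rmk}

We briefly compare the method with earlier ones. The proofs in \cite{CH,AMUXY} are energy estimates in weighted $L^2$ spaces. The coefficients of $Q$ are controlled by $L^1$ norms, and passing from $L^2$ to $L^1$ uses up moments. We stay in $L^1$, and test the equation against solutions of an adjoint equation with frozen coefficients. Freezing coefficients to gain Besov regularity in $L^1$ is an idea of Debussche and Romito \cite{DR}, which Fournier \cite{Fo} applied to \eqref{bol} to gain a fraction of a derivative. Our coordinates are related to the lifted paraboloid of Gressman and Strain \cite{GS}. A term of order $s$ with weight $\gamma+s$ already appears in the upper bounds of He \cite{He}; here it is used as a source of dissipation. We also use Bobylev's identity \cite{Bo}, Tanaka's coupling of angles \cite{Ta} and Povzner's inequality \cite{Po}.

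Section 2 bounds the collision operator and compares it with its frozen version. Section 3 proves that the frozen operator is coercive. Theorems \ref{main2}, \ref{main1} and \ref{main3} are proved in Sections 4, 5 and 6. The moment inequalities are in the appendix.

\medskip
We end with some notation. We set $\lr v=(1+|v|^2)^{1/2}$ and $\|g\|_{L^q_l}=\|\lr v^lg\|_{L^q}$. The $L^1$ norm of a measure is its total variation. The spectrum of a function is the support of its Fourier transform. We fix a smooth nonincreasing $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We put $S_\mu=\chi(|D|/\mu)$, $\Delta_1=S_1$, and $\Delta_N=S_N-S_{N/2}$ for dyadic $N\ge2$. The norms of $B^\lambda_{1,1}$ and $B^\lambda_{1,\infty}$ are the sum and the supremum of $N^\lambda\|\Delta_Ng\|_{L^1}$. Recall that $B^\lambda_{1,1}\subset W^{\lambda,1}\subset B^\lambda_{1,\infty}$. We write $a\ls b$ for $a\le Cb$, and $a\sim b$ for $a\ls b\ls a$. These constants never depend on the dyadic parameters.

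\section{Upper bound on the collision operator}
We introduce test functions adapted to \eqref{rate}, and show that on them the collision operator is close to a convolution.

Fix a small $\ve$ with $0<\ve<\min\{2s,2-2s\}$. Put $w=\min\{|u|,\lr{v_*}\}$ and, for a signed measure $g$,
\[
[g]=\|g\|_{L^1_{2s+\ve}}+\sup_v\,\lr v^{-\gamma}\int|u|^\gamma w^{2s}\big(\lr{v_*}^\ve+|u|^{-\ve}\big)\,|g|(dv_*).
\]
Where $|u|\ge\lr v/2$, the integrand is $O(\lr v^\gamma\lr{v_*}^{2s+\ve})$. Elsewhere $\lr{v_*}\sim\lr v$ and $w\sim|u|$. Hence
\begin{equation}\label{br}
[g]\ls\|g\|_{L^1_{2s+\ve}}\qquad\text{if }\ve\le\gamma+2s.
\end{equation}
When $\gamma+2s>0$ we choose such an $\ve$. When $\gamma+2s\le0$, the same splitting and H\"older's inequality show that \eqref{vs} bounds $[f(t)]$, provided $\ve\le l_0+\gamma$ and $(\ve-\gamma-2s)q'<3$. So $[f(t)]$ is bounded in all our theorems. Translating $g$ by $y$ multiplies $[g]$ by at most $C\lr y^C$. In particular $[S_\mu g]\ls[g]$ for $\mu\ge1$.

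\step{Localization in velocity.} Fix a smooth partition of unity $1=\sum\zeta$ with $\zeta\ge0$. Each $\zeta$ comes with a dyadic $R\ge1$ and an orthonormal frame in which
\[
\operatorname{supp}\zeta\subset B(Re_3,R/10),\qquad|\nabla^k\zeta|\ls R^{-k}.
\]
Each $R$ occurs a bounded number of times. The frames are centered at $0$, except for finitely many with $R=1$, which serve to cover a neighborhood of $0$. These shifts only change constants, and we always compute in the frame of $\zeta$. The map
\[
X(v)=\big(v_1,v_2,|v|^2/2R\big)
\]
is uniformly bi-Lipschitz on $U=B(Re_3,R/2)$. Its derivatives of order $k\ge1$, and those of its inverse, are $O(R^{1-k})$. We denote by $h^\zeta$ the image of the measure $\zeta h$ under $X$.

\step{Localization in frequency.} For dyadic $\delta\le1$ set
\begin{gather*}
d_\perp=R\delta,\qquad d_3=\delta+R\delta^2\le2d_\perp,\qquad\Lambda=R^\gamma\delta^{-2s},\\
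|x|_\delta=|(x_1/d_\perp,x_2/d_\perp,x_3/d_3)|,\qquad|\xi|^*_\delta=|(d_\perp\xi_1,d_\perp\xi_2,d_3\xi_3)|.
\end{gather*}
Then $\Lambda\ge\max\{R^\gamma d_3^{-2s},R^{\gamma+s}d_3^{-s}\}$, which gives
\begin{equation}\label{d3}
d_3^{-1}\le R^\rho(\Lambda^{1/2s}+\Lambda^{1/s}),\qquad\text{and}\qquad d_3^{-1}\le\Lambda^{1/(\gamma+2s)}\ \text{ if }\gamma+s\ge0 .
\end{equation}
For the second inequality take the geometric mean with weights $1+\gamma/s$ and $-\gamma/s$.

Let $P_1=\chi(|D|_1^*)$, and $P_\delta=\chi(|D|^*_\delta)-\chi(|D|^*_{2\delta})$ for $\delta<1$. These operators sum to the identity. Since $2|\xi|^*_\delta\le|\xi|^*_{2\delta}\le4|\xi|^*_\delta$, their kernels are bounded in $L^1((1+|x|_\delta)dx)$. Their symbols are supported in
\[
\cC_1=\{|\xi|_1^*\le2\},\qquad\cC_\delta=\{1/4\le|\xi|^*_\delta\le2\}.
\]

\step{Test functions.} Let $(\chi_j)$ be a smooth lattice partition of unity in $x$, of mesh $R\sqrt\delta$. Put $\zeta_j=\zeta\cdot\chi_j\circ X$. We keep the $j$ with $\zeta_j\not\equiv0$, and pick $v_j\in\operatorname{supp}\zeta_j$. A family $\psi=(\psi_j)$ of functions with spectrum in $\cC_\delta$ is called {\it admissible} if $\|\psi\|=\sup_j\|\psi_j\|_{L^\infty}$ is finite. We then set
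\[
\cT\psi(v)=\sum_j\zeta_j(v)\psi_j(X(v)).
\]

Given $1\le L\le\delta^{-1/100}$, let $\Phi(u)=|u|^\gamma(1-\chi(L|u|))$ and
\[
\cL_g\varphi(v)=\int(1-\chi(L|u|))\cA\varphi\;g(dv_*),\qquad\cN_g\varphi(v)=\int\chi(L|u|)\bar\cA\varphi\;g(dv_*).
\]
Thus
\begin{equation}\label{split}
2\lr{\bar Q(g,h),\varphi}=\lr{h,(\cL_g+\cN_g)\varphi}+\lr{g,(\cL_h+\cN_h)\varphi}.
\end{equation}
The frozen operator acts on admissible families by
\[
(\cL^\circ_g\psi)_j(x)=\int_{|v_*|\le L}\Phi(v_j-v_*)\int_{\delta/L^2}^{\delta L^2}\beta(\theta)\,\Av\big[\psi_j(x+y_j)-\psi_j(x)\big]\,d\theta\,g(dv_*).
\]
Here $y_j=X(v_j')-X(v_j)$, and $v_j'=v_j+z_j$ is given by \eqref{jump} for the pair $(v_j,v_*)$. Finally let
\[
\cM_R(g)=\int_{\lr{v}\ge R/4}(\lr{v}/R)^{2s}\,|g|(dv).
\]

\begin{thm}\label{ub}
For every admissible $\psi$ and every signed measure $g$,
\begin{equation}\label{u1}
\|\cL_g^\circ\psi\|\ls\Lambda[g]\|\psi\|,
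\end{equation}
and, at every $v\in\R^3$,
\begin{equation}\label{u2}
|\cL_g\cT\psi-\cT\cL^\circ_g\psi|+|\cN_g\cT\psi|\ls\Lambda L^{-\ve}\big([g]\mathbf 1_{\lr v\ge R/4}+\cM_R(g)\big)\|\psi\|.
\end{equation}
\end{thm}

We first estimate the effect of a single deflection angle.

\begin{lem}\label{one}
Let $\Psi\in C_c^\infty(U)$ be equal to $G\circ X$ on $U$, where $|\pa^\alpha G|\ls d_\perp^{-\alpha_1-\alpha_2}d_3^{-\alpha_3}$ for $|\alpha|\le2$. Then for all $v,v_*$,
\[
|\bar\cA\Psi|\ls\delta^{-2s}|u|^{\gamma+2s},\qquad\text{and}\qquad|D_\theta\Psi|\ls\min\{1,(\theta w/\delta)^2\}\quad\text{if }|u|\ge\delta .
\]
\end{lem}

\noindent{\bf Proof:} Let $Z,Z'$ be any of the fields $\pa_i$ and $v_i\pa_k-v_k\pa_i$. Rotations preserve $X_3$, so $ZX$ and $ZZ'X$ have components $(O(R),O(R),O(1))$ on $U$. Therefore
\[
|Z\Psi|\ls\delta^{-1},\qquad|ZZ'\Psi|\ls\delta^{-2},\qquad|v\cdot\nabla\Psi|\ls R/d_3\le\delta^{-2}.
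\]
By Taylor's formula, the symmetrization of $D_\theta\Psi$ is $O(\min\{1,\theta^2|u|^2\delta^{-2}\})$. This gives the first bound. Taylor's formula also gives $|D_\theta\Psi|\ls\theta^2(|u|/\delta+|u|^2/\delta^2)$.

It remains to prove $|D_\theta\Psi|\ls\theta^2\lr{v_*}^2\delta^{-2}$. By \eqref{jump},
\[
v'-v_*=\cos\tfrac\theta2\,\big(\cos\tfrac\theta2\,u+\sin\tfrac\theta2\,|u|e\big).
\]
So $v'$ is obtained from $v$ by a rotation of angle $\theta/2$ and a dilation of ratio $1-O(\theta^2)$, both centered at $v_*$. The generator of the rotation is a combination of the fields $Z$ with constant coefficients $O(\lr{v_*})$. Its first order contribution cancels between $e$ and $-e$. The generator $(v-v_*)\cdot\nabla$ of the dilation maps $\Psi$ to $O(\lr{v_*}\delta^{-2})$. The bound follows. \ef

\noindent{\bf Proof of Theorem \ref{ub}:} Let $\|\psi\|=1$. By Bernstein's inequality, Lemma \ref{one} applies to $\Psi=\cT\psi$. Note that $|u|\ge1/L\ge\delta$ on the support of $\Phi$, and that
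\begin{equation}\label{ang}
\int\beta(\theta)\min\{1,(\theta w/\delta)^2\}\,d\theta\ls(w/\delta)^{2s}.
\end{equation}
If $v\in U$, $|v_*|\le L$ and $|u|\ge1/L$, then $|u|\gtrsim R/L^2$. Hence
\begin{equation}\label{phi}
\Phi(u)\ls R^\gamma L^6,\qquad|\nabla\Phi(u)|\ls R^{\gamma-1}L^8\qquad(v\in U,\ |v_*|\le L).
\end{equation}

\step{Step 1: Proof of \eqref{u1}.} If $\delta\sim1$, then $L\sim1$ and \eqref{phi} suffices. If $\delta$ is small, then $|z_j|\ls R\delta L^3$, so $v_j'\in B(Re_3,R/4)$. Take a cutoff $\tilde\zeta\in C_c^\infty(U)$ at scale $R$ which equals $1$ on this ball. Apply Lemma \ref{one} to $\tilde\zeta(v)\psi_j(x-X(v_j)+X(v))$ at $v=v_j$, and use \eqref{ang}.

\step{Step 2: Small relative velocities.} If $\cN_g\Psi(v)\ne0$, then $v$ is within distance $2$ of $\operatorname{supp}\zeta$, so $\lr v\ge R/4$. By Lemma \ref{one},
\[
|\cN_g\Psi(v)|\ls\delta^{-2s}\int_{|u|\le2/L}|u|^{\gamma+2s}|g|(dv_*)\ls\Lambda L^{-\ve}[g].
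\]

\step{Step 3: The region $\lr v<R/4$.} Here $\zeta(v)=0$. If $\Psi(v')\neq0$, then $\theta|u|\ge R$, $|v_*|\ge R/2$ and $|u|\sim|v_*|$. Thus
\[
|\cL_g\Psi(v)|\ls R^\gamma\cM_R(g)=\Lambda\delta^{2s}\cM_R(g)\le\Lambda L^{-\ve}\cM_R(g).
\]

\step{Step 4: The region $\lr v\ge R/4$.} By \eqref{ang}, $|\cL_g\Psi|\ls\Lambda[g]$, so we may suppose that $\delta$ is small. For the same reason, the set $|v_*|>L$ contributes $O(\Lambda L^{-\ve}[g])$. If $|v_*|\le L$, then $1/L\le w\le2L$. The angles outside $[\delta/L^2,\delta L^2]$ then contribute $O((w/\delta)^{2s}(L^{-2s}+L^{2s-2}))$ to \eqref{ang}, which is again acceptable.

There remains the set $|v_*|\le L$, $\theta\in[\delta/L^2,\delta L^2]$. The index $j$ contributes only if $v$ or $v'$ lies in $\operatorname{supp}\zeta_j$. Then $v\in U$, $|z|\ls R\delta L^3$ and $|v-v_j|\ls R\sqrt\delta$. This leaves boundedly many $j$. Put $u_j=v_j-v_*$, $x=X(v)$ and $y=X(v')-X(v)$. The difference of the two integrands is
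\begin{multline}\label{diff}
\Phi(u)\big(\zeta_j(v')-\zeta_j(v)\big)\psi_j(x+y)+\Phi(u)\zeta_j(v)\big(\psi_j(x+y)-\psi_j(x+y_j)\big)\\
+\big(\Phi(u)-\Phi(u_j)\big)\zeta_j(v)\big(\psi_j(x+y_j)-\psi_j(x)\big).
\end{multline}
We match $e\perp u$ with $\tilde e\perp u_j$ by a rotation of least angle taking the direction of $u$ to that of $u_j$. This preserves the uniform measure, and $\big||u|e-|u_j|\tilde e\big|\le|u-u_j|$. So $|z-z_j|\ls R\delta^{3/2}L^2$. Since $z\cdot(z+u)=0$,
\begin{equation}\label{y}
y=\Big(z_1,\ z_2,\ \frac{v_*\cdot z-|z|^2/2}R\Big),
\end{equation}
and likewise for $y_j$. The third components differ by $O((L+R\delta L^3)\delta^{3/2}L^2)$. Therefore $|y-y_j|_\delta\ls L^5\sqrt\delta$. Also $|\zeta_j(v')-\zeta_j(v)|\ls L^3\sqrt\delta$. By \eqref{phi}, the quantity \eqref{diff} is $O(R^\gamma L^{11}\sqrt\delta)$. The integral of $\beta$ over the remaining angles is $O(\delta^{-2s}L^4)$, and $L^{15}\sqrt\delta\le L^{-\ve}$. This proves \eqref{u2}. \ef

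We shall also use that $\cT\psi$ essentially sees only the neighboring frequency blocks.

\begin{lem}\label{dual}
For admissible $\psi$,
\[
|\lr{h,\cT\psi}|\ls\|\psi\|\Big(\sum_{\delta/8\le\delta'\le8\delta}\|P_{\delta'}h^\zeta\|_{L^1}+\sqrt\delta\,\|\zeta h\|_{L^1}\Big).
\]
\end{lem}

\noindent{\bf Proof:} We may suppose $\delta\le1/16$. Let $\tilde P$ be the sum of these $P_{\delta'}$, and $K$ its kernel. Then $\tilde P\psi_j=\psi_j$. With $G=\sum\chi_j\psi_j$ we have $\lr{h,\cT\psi}=\lr{h^\zeta,G}$ and
\[
(G-\tilde PG)(x)=\int K(y)\sum_j\big(\chi_j(x)-\chi_j(x-y)\big)\psi_j(x-y)\,dy .
\]
This is $O(\sqrt\delta\|\psi\|)$, because $\int|y||K(y)|\,dy\ls R\delta$. \ef

\section{Coercivity of the frozen operator}
We now show that the frozen evolution damps the block $P_\delta$ at the rate $\Lambda$. All that is needed from $f\ge0$ is that it does not concentrate on a line: for some $c_0>0$,
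\begin{equation}\label{nd}
f\big(t,\{v:\ |v|\le c_0^{-1},\ \operatorname{dist}(v,\ell)\ge c_0\}\big)\ge c_0\qquad\text{for every line }\ell .
\end{equation}
If the energy is bounded, a bound on the entropy or on an $L^q$ norm with $q>1$ gives \eqref{nd} by equi-integrability. For measures we have the following.

\begin{lem}
Let $\gamma>-2$, and let $f$ be a weak solution whose datum is not a Dirac mass. Then \eqref{nd} holds uniformly on $[t_0,T]$ for each $t_0>0$.
\end{lem}

\noindent{\bf Proof:} We may suppose that the momentum vanishes. For a unit vector $n$, let $m_n(t)=\int(v\cdot n)^2f$. A computation from \eqref{jump} gives
\[
m_n'(t)=C_b\iint|u|^\gamma\big(|u|^2-3(u\cdot n)^2\big)ff_*,\qquad C_b>0 .
\]
The right side is continuous in $t$, by narrow continuity and conservation of energy. Suppose $m_n(t)=0$ for some $t>0$. The variance is conserved and positive, so $m_n'(t)=C_b\iint|u|^{\gamma+2}ff_*>0$. This contradicts $m_n\ge0$. Hence $f(t)$ is not carried by a plane when $t>0$.

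If the lemma were false, \eqref{nd} would fail with $c_0=1/k$ for some $t_k\in[t_0,T]$ and some lines $\ell_k$. By tightness these lines meet a fixed ball. Along a subsequence, $t_k\to t$ and $\ell_k\to\ell$. Then $f(t)$ is carried by $\ell$, which is impossible. \ef

\begin{thm}\label{coc}
Let $f\ge0$ have mass one and satisfy \eqref{nd} on $[t-\tau,t]$. There are $L_0,c>0$, depending only on $c_0$ and $B$, with the following property. Let $L_0\le L\le\delta^{-1/100}$ and $\|\varphi\|_{L^\infty}\le1$. Then the solution of
\begin{equation}\label{adj}
\pa_{t'}\psi+\cL^\circ_{f(t')}\psi=0,\qquad\psi_j(t)=P_\delta\varphi\ \text{ for all }j,
\end{equation}
satisfies $\|\psi(t')\|\ls e^{-c\Lambda(t-t')}$ for $t-\tau\le t'\le t$.
\end{thm}

This will be used through the identity $\lr{h,\cT\psi(t)}=\lr{P_\delta h^\zeta,\varphi}$.

\medskip
\noindent{\bf Proof:} Fix $j$, and write $u=v_j-v_*$ and $y=y_j$. The $j$th component of $-\cL^\circ_f$ has the symbol $a(t',\xi)=\int(1-e^{i\xi\cdot y})\,d\pi_{t'}$, where $\pi_{t'}$ is a finite positive measure in $(v_*,\theta,e)$. Thus $\psi_j(t')=\exp(-\int_{t'}^ta)(D)P_\delta\varphi$. Let $a_0$ be the contribution to $a$ of the set
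\[
|v_*|\le c_0^{-1},\qquad|u|\ge c_0,\qquad c_1\delta\le\theta\le2c_1\delta ,
\]
where $c_1$ is small. The multiplier $\exp(-\int(a-a_0))$ is convolution with a compound Poisson probability measure. It is therefore enough to estimate the kernel of $\exp(-\int a_0)(D)P_\delta$ in $L^1$.

For $L_0$ large, the set above lies in the domain of integration, and $\Phi(u)=|u|^\gamma\sim R^\gamma$ on it. By \eqref{y} we have $|y|_\delta\ls c_1$ there. We fix $c_1$ so that $|\xi\cdot y|\le1$ for $\xi\in\cC_\delta$. All derivatives of $a_0$ in the variables $(d_\perp\xi_1,d_\perp\xi_2,d_3\xi_3)$ are $O(\Lambda)$. We claim that
\begin{equation}\label{ell}
\operatorname{Re}a_0\ge2c\Lambda\qquad\text{on }\cC_\delta .
\end{equation}
Granting this, four integrations by parts in these variables bound the $L^1$ norm of the kernel by $C(1+\Lambda(t-t'))^4e^{-2c\Lambda(t-t')}$, which proves the theorem.

To prove \eqref{ell}, put $\xi_\perp=(\xi_1,\xi_2,0)$ and $\Xi=\xi_\perp+\xi_3v_j/R$, so that $|\Xi|\sim|\xi|$. From \eqref{jump},
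\[
\xi\cdot y=\tfrac12\sin\theta\,|u|\,e\cdot\Xi-\sin^2\tfrac\theta2\,A_2,\qquad A_2=\xi_\perp\cdot u+\xi_3\frac{|v_j|^2-|v_*|^2}{2R}.
\]
With $A_1=|u\wedge\Xi|$ this gives $\Av(\xi\cdot y)^2\sim\theta^2A_1^2+\theta^4A_2^2$. Restrict $v_*$ to the set in \eqref{nd} for the line $v_j+\R\Xi$. Then $|u|\ge c_0$ and $A_1\ge c_0|\Xi|$. It follows that
\[
R|\xi_\perp|\sim|v_j\wedge\Xi|\le A_1+|v_*||\Xi|\ls A_1,\qquad R|\xi_3|\ls|A_2|+R|\xi_\perp|+|\xi|\ls|A_2|+A_1 .
\]
Hence $1/4\le|\xi|^*_\delta\ls\delta A_1+\delta^2|A_2|$. So $\Av(1-\cos\xi\cdot y)\gtrsim1$ on a set of $v_*$ of measure at least $c_0$. Integrating in $\theta$ and $v_*$ gives \eqref{ell}. \ef

\section{Smoothing effect in Besov spaces}
We prove Theorem \ref{main2} by gaining a fixed fraction of a derivative at a time. The gain can be repeated because the error in \eqref{u2} only acts on the high frequencies of $f$.

\medskip
\noindent{\bf Proof of Theorem \ref{main2}:} By Lemma \ref{pov} or by \eqref{vs}, $\|f(t)\|_{L^1_l}$ is bounded. We work on an interval $[t-\tau,t]\subset[t_0/2,T]$, with $\tau\le1$ fixed, where \eqref{nd} holds. Put $\eta=\ve/800$, and fix $0<\vartheta<1/2$ with $\vartheta\lambda\le\eta$.

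\step{Step 1: One block.} Let $N\ge N_R:=C_1R^{1/(\lambda+1)}$ with $C_1$ large, and let $\mu=N^{1-\vartheta}$. If $\Delta_NP_\delta\ne0$, then
\begin{equation}\label{range}
N\ls d_3^{-1}\le\delta^{-1}\ls RN\le N^{\lambda+2}.
\end{equation}
We may thus take $L=N^{1/200}$. We claim that for every $k$,
\begin{equation}\label{block}
\|\Delta_NP_\delta f^\zeta(t)\|_{L^1}\ls e^{-c\Lambda\tau}\|\zeta f(t-\tau)\|_{L^1}+N^{-4\eta}\sup_{[t-\tau,t]}\|f-S_\mu f\|_{L^1}+C_kN^{-k}.
\end{equation}

Let $\|\varphi\|_{L^\infty}\le1$. Solve \eqref{adj} with $\Delta_N\varphi$ in place of $\varphi$, and put $\Psi=\cT\psi$ and $F=S_\mu f$. The kernel of $\cN$ is symmetric, so $\lr{F,\cN_f\Psi}=\lr{f,\cN_F\Psi}$. Hence
\begin{equation}\label{two}
\frac d{dt'}\lr{f,\Psi}=\lr{f-F,(\pa_{t'}+\cL_f+\cN_f+\cN_F)\Psi}+\lr{F,(\pa_{t'}+\cL_f+\cN_F)\Psi}.
\end{equation}
By Theorems \ref{ub} and \ref{coc}, the first term is $O(\Lambda e^{-c\Lambda(t-t')}N^{-4\eta}\|f-F\|_{L^1})$. So \eqref{block} follows once we show that the second term is {\it negligible}, that is, $O(N^{-k})$ for all $k$.

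\step{Step 2: The low frequencies are negligible.} We have $\hat\Psi(\xi)=\sum_j\int\psi_jG_j\,dx$, where
\[
G_j=(\zeta_je^{-i\xi\cdot v})\circ X^{-1}\,|\det\nabla X^{-1}|.
\]
By \eqref{range}, $(R\sqrt\delta)^{-1}\ls N^{1/2}\le\mu$. For $|\xi|\le20\mu$ we get $\sum_j\|\nabla^kG_j\|_{L^1}\ls R^3\mu^k$. The spectrum of $\psi_j$ avoids $B(0,N/2)$, so $|\hat\Psi(\xi)|\ls R^3(\mu/N)^k$. Thus $S_{10\mu}\Psi$ is negligible in $W^{2,\infty}$. The same argument applies to $\pa_{t'}\Psi=-\cT\cL_f^\circ\psi$, and shows that $\lr{F,\pa_{t'}\Psi}$ is negligible.

In the two other terms we use the bounds
\[
\int\beta|D_\theta\phi|\,d\theta\ls\lr u^2\|\phi\|_{W^{2,\infty}},\qquad\|\nabla^k\Phi\|_{L^\infty}\ls L^{k+3},\qquad|\cN_F\phi|\ls[F]\|\phi\|_{W^{2,\infty}} .
\]
Up to negligible errors, they let us replace $\Psi$ by $\Psi^\sharp=\Psi-S_{10\mu}\Psi$, and $\Phi$ by $S_\mu\Phi$ in $\cL_f$. We check that both terms then vanish.

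For $\cL_f$ we use Bobylev's identity. It states that $\Av e^{i\xi\cdot v'}$ is the average of $e^{i(\xi^+\cdot v+\xi^-\cdot v_*)}$, with $\xi^\pm=(\xi\pm|\xi|\sigma)/2$, over the unit vectors $\sigma$ at angle $\theta$ from $\xi$. Here $|\xi^+|\ge|\xi|/\sqrt2$. So for fixed $v_*$ and $\theta$, the function $v\mapsto D_\theta\Psi^\sharp$ has spectrum in $\{|\xi|\ge7\mu\}$. It is integrated against $F\,(S_\mu\Phi)(\cdot-v_*)$, whose spectrum lies in $\{|\xi|\le4\mu\}$.

For $\cN_F$, fix $u$ and $\theta$. A superposition of translates of $\Psi^\sharp$ is then integrated against $F(v)F(v-u)$, whose spectrum also lies in $\{|\xi|\le4\mu\}$. This proves \eqref{block}.

\step{Step 3: Iteration.} Suppose that $\|f-S_\mu f\|_{L^1}\ls\mu^{-\lambda_0}$ on $[t-\tau,t]$ for all $\mu\ge1$, where $0\le\lambda_0<\lambda$. This is true for $\lambda_0=0$. Let $\lambda_1=\min\{\lambda,\lambda_0+\eta\}$.

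By \eqref{range}, each $N$ meets $O(\log N)$ values of $\delta$. Summed over them, the last two terms of \eqref{block} are $O(N^{-\lambda_1-\eta})$. For the first term, $\Lambda$ runs over a geometric sequence as $\delta$ varies, so \eqref{d3} gives
\[
\sum_\delta e^{-c\Lambda\tau}\sum_{N\ls1/d_3}N^{\lambda_1}\ls R^{\rho\lambda_1}\sum_\delta e^{-c\Lambda\tau}(\Lambda^{1/2s}+\Lambda^{1/s})^{\lambda_1}\ls R^{\rho\lambda_1}\le R^l.
\]
For $N<N_R$ we use $\|\zeta f(t)\|_{L^1}\ls R^{-2}$ and $N_R^{\lambda_1}\ls R$. Altogether,
\[
\|f^\zeta(t)\|_{B^{\lambda_1}_{1,1}}\ls R^l\|\zeta f(t-\tau)\|_{L^1}+R^{-\eta/(\lambda+1)}.
\]
Let $\tilde\zeta$ be the cutoff from the proof of Theorem \ref{ub}. The map $h\mapsto\tilde\zeta\,|\det\nabla X|\,h\circ X$ sends $f^\zeta$ to $\zeta f$. It is bounded on every $W^{k,1}$ uniformly in $\zeta$, hence on $B^{\lambda_1}_{1,1}$ by real interpolation. Summing over $\zeta$, we find
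\[
\|f(t)\|_{B^{\lambda_1}_{1,1}}\ls1+\|f(t-\tau)\|_{L^1_l}.
\]
This gives the hypothesis of the step with $\lambda_1$ in place of $\lambda_0$. We conclude after $\lceil\lambda/\eta\rceil$ steps, taking $\tau\le t_0/(2\lceil\lambda/\eta\rceil)$. \ef

\section{Gevrey smoothing effect}
In this section $\gamma+2s>0$. To follow the growth of the derivatives we need a norm in which the linearized equation absorbs a source $\bar Q(g,h)$ with no loss of weight or regularity. Fix $m$ and $\kappa>0$ with
\[
2s+\ve<m,\qquad m+2\kappa\le2,\qquad2\kappa\le\ve/100,
\]
and always take $L=\delta^{-1/100}$. Define
\begin{gather*}
|h|_{\zeta,\delta}=R^m\delta^{-\kappa}\|P_\delta h^\zeta\|_{L^1},\qquad\|h\|_Y=\sup_{\zeta,\delta}|h|_{\zeta,\delta},\\
\{h\}_{\zeta,\delta}=\max_{\delta/8\le\delta'\le8\delta}|h|_{\zeta,\delta'}+\delta^\kappa\|h\|_Y\le2\|h\|_Y .
\end{gather*}
Summing the blocks and using \eqref{br}, we get
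\[
\|\zeta h\|_{L^1}+\cM_R(h)\ls R^{-m}\|h\|_Y,\qquad\|h\|_{L^1}\le[h]\ls\|h\|_Y .
\]
Theorem \ref{ub} and Lemma \ref{dual} then give, for admissible $\psi$,
\begin{align}
|\lr{h,\cT\psi}|&\ls R^{-m}\delta^\kappa\{h\}_{\zeta,\delta}\|\psi\|,\label{y1}\\
|\lr{h,(\cL_g+\cN_g)\cT\psi}|&\ls\Lambda R^{-m}\delta^\kappa\|g\|_Y\{h\}_{\zeta,\delta}\|\psi\|.\label{y2}
\end{align}
The next lemma handles the weakly damped blocks, and the one after it the strongly damped blocks.

\begin{lem}\label{low}
Let $\pa$ be the derivative along a unit vector of $\R^3$. Then
\[
|\bar Q(g,h)|_{\zeta,\delta}\ls\Lambda\|g\|_Y\|h\|_Y,\qquad|\pa h|_{\zeta,\delta}\ls d_3^{-1}\|h\|_Y.
\]
\end{lem}

\noindent{\bf Proof:} Test against $\Psi=\zeta\cdot(P_\delta\varphi)\circ X$, with $\|\varphi\|_{L^\infty}\le1$. The first bound follows from \eqref{split} and \eqref{y2}. For the second, put $\psi_j=\pa X(v_j)\cdot\nabla P_\delta\varphi$, so that $\|\psi\|\ls d_3^{-1}$. The function $\pa\Psi-\cT\psi$ is supported in $\operatorname{supp}\zeta$, and is bounded by $C(R^{-1}+\sqrt\delta\,d_3^{-1})\ls\sqrt\delta\,d_3^{-1}$. Now use \eqref{y1}. \ef

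\begin{lem}\label{high}
Let $\tau\le1$. On $J=[t-\tau,t]$, let $F\ge0$ have mass one, satisfy \eqref{nd}, and satisfy
\begin{equation}\label{F}
|F|_{\zeta,\delta}\ls\delta^\kappa\qquad\text{for all }\zeta,\delta .
\end{equation}
Let $h\in L^\infty(J;Y)$ solve $\pa_th=2\bar Q(F,h)+\sum_i\bar Q(g_i,h_i)$. If $A$ is large and $\Lambda\ge A/\tau$, then
\[
|h(t)|_{\zeta,\delta}\ls A^{-\kappa/2s}\sup_J\|h\|_Y+\sup_J\sum_i\|g_i\|_Y\|h_i\|_Y ,
\]
with a constant independent of $A$ and $\tau$.
\end{lem}

\noindent{\bf Proof:} Since $\delta^{-2s}\ge\Lambda\ge A$, Theorem \ref{coc} applies with $F$ in place of $f$. Let $\Psi=\cT\psi$ be the resulting test function. By \eqref{split},
\[
\frac d{dt'}\lr{h,\Psi}=\lr{h,(\pa_{t'}+\cL_F+\cN_F)\Psi}+\lr{F,(\cL_h+\cN_h)\Psi}+\sum_i\lr{\bar Q(g_i,h_i),\Psi}.
\]
We use \eqref{u2} for the first term, \eqref{y2} and \eqref{F} for the second, and \eqref{y2} for the last. The right side is thus bounded by
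\[
C\Lambda e^{-c\Lambda(t-t')}R^{-m}\delta^\kappa\Big(\delta^\kappa\|h\|_Y+\sum_i\|g_i\|_Y\|h_i\|_Y\Big).
\]
At $t'=t-\tau$, \eqref{y1} gives $|\lr{h,\Psi}|\ls e^{-cA}R^{-m}\delta^\kappa\|h\|_Y$. Integrate in $t'$, take the supremum over $\varphi$, and use $\delta^\kappa\le A^{-\kappa/2s}$. \ef

\noindent{\bf Proof of Theorem \ref{main1}:}

\step{Step 1: The solution satisfies \eqref{F} away from $t=0$.} For $\delta\sim1$ this follows from the energy bound. For small $\delta$, test the equation against $\cT\psi$, with $\psi$ from \eqref{adj} and $\tau$ fixed. Since $\cM_R(f)\ls R^{-2}$, Theorems \ref{ub} and \ref{coc} give
\[
\|P_\delta f^\zeta(t)\|_{L^1}\ls R^{-2}(e^{-c\Lambda\tau}+\delta^{2\kappa}).
\]
As $|\gamma|<2s$, we have $e^{-c\Lambda\tau}\ls\Lambda^{-\kappa/s}\le R^{2\kappa}\delta^{2\kappa}$. This proves \eqref{F}.

\step{Step 2: Derivatives in $v$.} Let $\gamma+s\ge0$, and let $\pa$ be as in Lemma \ref{low}. We first check that $\|\pa^kf\|_Y$ is bounded away from $t=0$. By Theorem \ref{main2}, $f$ is bounded there in every $W^{n,1}$. Interpolating with $\|\tilde\zeta f\|_{L^1}\ls R^{-2}$ gives $\|\zeta\pa^kf\|_{W^{1,1}}\le C_kR^{\kappa-2}$. Moreover $\|P_\delta h^\zeta\|_{L^1}\ls\min\{1,R\delta\}\|\zeta h\|_{W^{1,1}}$. So $|\pa^kf|_{\zeta,\delta}\le C_kR^{m+2\kappa-2}\le C_k$.

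Fix $t_1\in[t_0/2,T)$ and set
\[
M_k=\sup_{t_1<t\le\min\{t_1+1,T\}}(t-t_1)^{rk}\|\pa^kf(t)\|_Y<\infty .
\]
By translation invariance, for $k\ge1$,
\begin{equation}\label{leib}
\pa_t\pa^kf=2\bar Q(f,\pa^kf)+\sum_{j=1}^{k-1}\binom kj\bar Q(\pa^jf,\pa^{k-j}f).
\end{equation}
Take $\tau=(t-t_1)/2k$. On $[t-\tau,t]$ the weight $(t'-t_1)^{rk}$ varies by a factor at most $2^r$. For the blocks with $\Lambda\ge A/\tau$ we use Lemma \ref{high}. For the others, \eqref{d3} gives $d_3^{-1}\le(A/\tau)^r$, and we use Lemma \ref{low}. We obtain
\[
M_k\le C(Ak)^rM_{k-1}+CA^{-\kappa/2s}M_k+C\sum_{j=1}^{k-1}\binom kjM_jM_{k-j}.
\]
Fix $A$ large, independently of $k$, to absorb the middle term. Since $r\ge1$ and $M_0\sim1$, the numbers $a_k=M_k/(k!)^r$ satisfy
\begin{equation}\label{rec}
a_k\le C\sum_{j=0}^{k-1}a_ja_{k-1-j}+C\sum_{j=1}^{k-1}a_ja_{k-j}.
\end{equation}
By induction, $a_k\le c_2K^kk^{-2}$ for $k\ge1$, if $c_2$ is small and then $K$ is large. Indeed the two sums are then $O(K^{k-1}k^{-2})$ and $O(c_2^2K^kk^{-2})$. Given $t\in[t_0,T]$, choose $t_1=t-\min\{1,t_0/2\}$. We get $\|\pa^kf(t)\|_{L^1}\le C^{k+1}(k!)^r$ for all directions. By polarization, mixed derivatives obey the same bound up to a factor $e^k$. This proves (1).

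\step{Step 3: Derivatives in $t$.} Repeat Step 2 with $\pa=\pa_t$ and $r=1$. Equation \eqref{leib} is unchanged. On the blocks with $\Lambda<A/\tau$, apply the first bound of Lemma \ref{low} to
\begin{equation}\label{dt}
\pa_t^kf=\sum_{j=0}^{k-1}\binom{k-1}j\bar Q(\pa_t^jf,\pa_t^{k-1-j}f).
\end{equation}
This gives \eqref{rec} again, and hence (2), provided that the $M_k$ are finite.

We prove finiteness by induction. Suppose that $\pa_t^jf$ is bounded in $Y$ away from $t=0$ for $j<k$. Let $h$ be the backward difference quotient of $\pa_t^{k-1}f$ with a small step $\epsilon$. It is bounded in $Y$ for each $\epsilon$, and solves an equation as in Lemma \ref{high}. For $k=1$, we take $F=\frac12(f+f(\cdot-\epsilon))$, and there is no source. For $k\ge2$, we take $F=f$, and the factors of the sources are bounded in $Y$ uniformly in $\epsilon$. Also, $h$ is a time average of \eqref{dt}, so $|h|_{\zeta,\delta}\le C_k\Lambda$. The same absorption, with $\tau=(t-t_1)/2$, bounds $\sup(t-t_1)\|h(t)\|_Y$ independently of $\epsilon$, for any $t_1>0$. Letting $\epsilon\to0$ completes the induction. \ef

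\section{Optimality of the smoothing effect}
\subsection{The Gevrey order}
The Fourier tails in question are exponentially small, so we avoid them and use positivity. If the datum contains a thin shell of fast particles, the distribution of speeds keeps a steep edge at the shell. A function of lower Gevrey order cannot have so steep an edge.

\medskip
\noindent{\bf Proof of Theorem \ref{main3} (1):} Write $\nu=\gamma+2s\in(0,2)$ and $E=\lr v^2$. Let
\[
R_1=10,\qquad R_{n+1}=e^{R_n},\qquad H_n=R_n^\nu(\log R_n)^3 .
\]
Fix a nonzero bump function $g\ge0$ supported in $[-1,0]$. Let $g_n$ be the probability density proportional to $g(E-R_n^2)$. We take
\[
f_0=c\sum_nR_n^{-2}e^{-H_n}g_n\in\mathcal S(\R^3),
\]
where $c$ normalizes the mass. Fix $t>0$ and $r<1/\nu$. Choose $1/4<\vartheta<1$ so close to $1$ that
\begin{equation}\label{choice}
\nu/\vartheta<2,\qquad\nu/\vartheta-1+\nu(r-1)<0 .
\end{equation}
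We write $R=R_n$, $H=H_n$, and let $n\to\infty$. Constants may depend on $t$ and $\vartheta$, but not on $n$.

\step{Step 1: Fast collision partners are rare.} Let
\[
\Theta(x)=\int_0^x\exp\min\{(1+y)^\vartheta,H\}\,dy .
\]
This function is convex, and $\Theta''\le\Theta'$. For $x_*\le x$, concavity of $(1+y)^\vartheta$ gives $\Theta'(x+x_*)\le\Theta'(x)\Theta'(x_*)^\vartheta$. Since $\Theta'(\vartheta^{1/\vartheta}x)\ge\Theta'(x)^\vartheta$, we also have $x\Theta'(x)^\vartheta\ls\Theta(x)$.

Put $x=a(t')E$ with $a(t')=e^{-Kt'}(\log R)^{-2}$, and $M(t')=\int\Theta(x)f(t')$. On the shells of index less than $n$ we have $x\le1$, and everywhere $\Theta(x)\le e^HE$. So $M(0)\ls1$. By \eqref{p1},
\[
M'\le(CM-K)\int x\Theta'(x)f .
\]
If $K$ is a large constant, $M$ is therefore nonincreasing. Set
\[
a=a(t),\qquad E_0=2H^{1/\vartheta}/a=R^{\nu/\vartheta+o(1)}=o(R^2),\qquad\omega=H/4E_0\le1 .
\]
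For $E\ge E_0$ we have $\Theta(aE)\ge aEe^H/2$. For $E\le E_0$ we have $e^{\omega E}\le\Theta'(aE)^{1/4}$. Hence on $[0,t]$,
\begin{equation}\label{rare}
\int_{E\ge E_0}Ef\ls e^{-H}(\log R)^2,\qquad\int_{E\le E_0}Ee^{\omega E}f\ls(\log R)^2 .
\end{equation}
Note also that $\omega R^2/H\to\infty$.

\step{Step 2: Little mass moves beyond the shell.} Let $W(E)=e^{\omega(E-R^2)}$ for $E\le R^2+E_0$, continued by its tangent line. Then $W(R^2+E_0)=e^{H/4}$, $W'\le\omega W$ and $W''\le\omega^2\min\{W,e^{H/4}\}$. Also $\int Wf_0\ls e^{-H}$. For $E_*\le E$ we have
\[
\bar\cA W\ls\begin{cases}R^\nu E_*e^{\omega E_*}W(E)&\text{if }E_*\le E_0,\ E\le4R^2,\\ E_*W(E)&\text{if }E_*\le E_0,\ E>4R^2,\\ e^{H/4}EE_*&\text{if }E_*>E_0 .\end{cases}
\]
The first line comes from \eqref{p2} and the others from \eqref{p1}. In the second we used $W(E)\ge\omega e^{H/4}E/2$. By \eqref{rare},
\[
\frac d{dt'}\int Wf\ls R^\nu(\log R)^2\int Wf+e^{-3H/2}.
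\]
Since $R^\nu(\log R)^2=o(H)$, we get $\int Wf(t)\le e^{-H+o(H)}$. Therefore
\begin{equation}\label{up}
f(t,\{E\ge R^2+E_0\})\le e^{-5H/4+o(H)}.
\end{equation}

\step{Step 3: Enough mass stays near the shell.} Let $V(E)=\exp(-\omega\lr{E-R^2})$, so that $|V'|+|V''|\ls V$. Define $\theta_0$ by $\theta_0^{-2}=|u|\lr u\lr{v_*}^2$. For $\theta\le\theta_0$, \eqref{en} and Taylor's formula give $|D_\theta V|\ls(\theta/\theta_0)^2V$. For all $\theta$ we have $D_\theta V\ge-V$. As $\gamma+s\ge0$,
\[
\cA V\ge-C|u|^{\gamma+s}\lr u^s\lr{v_*}^{2s}V\ge-C\lr v^\nu\lr{v_*}^4V .
\]
The fourth moment of $f$ is bounded, by Lemma \ref{pov}. Splitting at $E=2R^2$, we obtain
\[
\frac d{dt'}\int Vf\ge-CR^\nu\int Vf-Ce^{-\omega R^2}.
\]
Hence $\int Vf(t)\ge e^{-H-o(H)}$. Since $V\le e^{-2H}$ for $E\le R^2-8E_0$,
\begin{equation}\label{down}
f(t,\{E\ge R^2-8E_0\})\ge e^{-H-o(H)}.
\end{equation}

\step{Step 4: Conclusion.} Let $G(\varrho)=f(t,\{|v|\ge\varrho\})$ and $d=10E_0/R$. By \eqref{up} and \eqref{down},
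\[
G(R-d)\ge e^{-H-o(H)},\qquad G\le e^{-5H/4+o(H)}\ \text{ on }[R+d,R+3d].
\]
Suppose that $f(t)$ satisfies the Gevrey bounds of order $r$. In polar coordinates we find $|G^{(k)}|\le R^2C^k(k!)^r$ on $[R-d,R+3d]$. Take $k=\lfloor H/20\rfloor$. On this interval, $G$ differs from its Taylor polynomial of degree $k-1$ by at most $R^2(Cdk^{r-1})^k$. By \eqref{choice}, $dk^{r-1}$ is bounded by a negative power of $R$. So this error is below $e^{-3H}$ for large $n$.

By Chebyshev's inequality for polynomials, a polynomial of degree at most $k$ which is bounded by $1$ on $[R+d,R+3d]$ is bounded by $6^k\le e^{H/10}$ at $R-d$. Thus $G(R-d)\le e^{-23H/20+o(H)}$, a contradiction. \ef

\subsection{The number of derivatives}
Here we place oscillations in blocks whose damping rate tends to zero. This is in the spirit of the rough and slowly decaying data of \cite{HJ}.

\medskip
\noindent{\bf Proof of Theorem \ref{main3} (2):} Choose $0<a<|\gamma|$ so small that $\lambda(\rho-a/s)>l+a/2$. For each large $R=4^n$, pick one $\zeta$ with $\int\zeta^2\sim R^3$, and pick $\delta$ with $\Lambda\sim R^{-a}$. Then
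\[
N:=d_3^{-1}\sim\min\{\delta^{-1},R^{-1}\delta^{-2}\}\gtrsim R^{\rho-a/s}.
\]
The function $\Psi_R=\zeta\cos(N|v|^2/2R)$ equals $\cT\psi$ for the admissible family $\psi_j=\cos Nx_3$. The $\Psi_R$ have disjoint supports. Set
\[
f_0=c\lr v^{-3-l-a/2}\Big(2+\sum_R\Psi_R\Big).
\]
Integrating the oscillating terms by parts, we see that $\lr{f_0,\Psi_R}\sim R^{-l-a/2}$. Theorem \ref{ub} with $L=1$ gives
\[
|\lr{\bar Q(f,f),\Psi_R}|\ls\Lambda\cM_R(f)\ls R^{-l-a}.
\]
So $\lr{f(t),\Psi_R}\gtrsim R^{-l-a/2}$ for $t\le T$ and large $R$.

On the other hand, repeated integration by parts in $v_3$ gives $|\lr{h,\Psi_R}|\ls N^{-k}\|h\|_{W^{k,1}}$ for all $k\ge0$. By real interpolation, $|\lr{h,\Psi_R}|\ls N^{-\lambda}\|h\|_{B^\lambda_{1,\infty}}$. By the choice of $a$, $f(t)\notin B^\lambda_{1,\infty}$. \ef

\section{Appendix}
We record the form of Povzner's inequality used above. We write $E=\lr v^2$ and $E_*=\lr{v_*}^2$, and regard a function of $E$ as a function of $v$.

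\begin{lem}\label{pov}
Let $-2<\gamma\le0$. Let $W\ge0$ be convex, nondecreasing and $C^{1,1}$ on $[1,\infty)$, and affine near infinity. Then
\begin{align}
\bar\cA W&\le C\,EE_*\sup_{[1,E+E_*]}W'',\label{p1}\\
\bar\cA W&\le C\,|u|^{\gamma+2s}|v_*|^{2s}W(E+E_*)\qquad\text{if }W''\le W.\label{p2}
\end{align}
Moreover, every weak solution satisfies $\|f(t)\|_{L^1_l}\le Ce^{Ct}\|f_0\|_{L^1_l}$ for $l\ge2$, where $C$ depends only on $l$, $B$ and the energy.
\end{lem}

\noindent{\bf Proof:} By \eqref{jump}, $E'+E'_*=E+E_*$ and
\begin{equation}\label{en}
E'=E+\sin^2\tfrac\theta2\,(E_*-E)+Z,\qquad\Av Z=0,\qquad|Z|\le\theta|v\wedge v_*|\le\theta|u||v_*|,
\end{equation}
where $Z=\sin\theta\,|u|\,e\cdot v$. If $Z$ is replaced by $0$, convexity gives $W(E')+W(E_*')\le W(E)+W(E_*)$. Taylor's formula in $Z$, together with the trivial bound, then yields
\[
\Av\big[W(E')+W(E'_*)\big]-W(E)-W(E_*)\le\min\Big\{\theta^2|v\wedge v_*|^2\sup_{[1,E+E_*]}W'',\ 2W(E+E_*)\Big\}.
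\]
We integrate against $|u|^\gamma\beta(\theta)\,d\theta$. This gives \eqref{p2}. It also gives \eqref{p1}, because $|u|^\gamma|v\wedge v_*|^2\le EE_*$.

For the moments take $W(E)=1+\int_1^E\min\{y,n\}^{l/2-1}dy$. Then $\sup_{[1,2E]}W''\ls W(E)/E$, uniformly in $n$. So \eqref{p1} gives $\bar\cA W\ls E_*W(E)+EW(E_*)$. Apply Gronwall's lemma and let $n\to\infty$. \ef

\end{document}
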